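\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{{\hat{\mathcal{P}}}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\io}{{\infty\to1}}

\title[Least squares estimation of unbounded graphons]{Least Squares Estimation of Unbounded Graphons\\ via Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borgs, Chayes, Cohn, and Ganguly
that fitting a block model to a sparse $W$-random graph by least squares
consistently estimates every square-integrable graphon $W$, over any
probability space. The proof covers their oracle inequality and both of their
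almost sure limits. Its main step is an average over random signs, which
bounds the noise in all partitions at once by a single matrix norm. The
sampling error is handled by a second moment computation for class sizes.
Both logarithms in the oracle inequality disappear, and the bound holds in
expectation. The same lemmas also give their theorem on the least cut norm
estimator.
\end{abstract}

\maketitle

\section{Introduction}

Large networks tend to be sparse, and their degrees often range over several
orders of magnitude. Random graphs generated by unbounded graphons can have
both features \cite{BCCZ}. Borgs, Chayes, Cohn, and Ganguly \cite{BCCG}
showed that such a graphon can be recovered from one large graph by fitting a
block model. The purpose of this paper is to give a short, elementary proof
of their theorem.

\subsection{$W$-random graphs and block models}

A \emph{graphon} over a probability space $(\Omega,\pi)$ is a symmetric,
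integrable function $W\colon\Omega\times\Omega\to[0,\infty)$. It is
\emph{normalized} if $\|W\|_1=1$. Given a target density $\rho>0$ and
$n\ge2$, draw $x_1,x_2,\dots$ independently from $\pi$. Conditionally on
these points, join distinct vertices $i,j\in[n]=\{1,\dots,n\}$ independently
with probability $\min\{1,\rho W(x_i,x_j)\}$. The result is the
\emph{$W$-random graph} $G$. As in \cite{BCCG}, almost sure (a.s.) statements
refer to a single sequence $(x_i)$ used for all $n$.

A \emph{block model} $(u,B)$ is a graphon over a finite set $[k]$, with class
weights $u_a$ and values $B_{ab}$. For $1\le p<\infty$, the distance between
$L^p$ graphons over $(\Omega,\pi)$ and $(\Omega',\pi')$ is
\[
\delta_p(W,W')=\inf_\mu\Bigl(\int|W(x,y)-W'(x',y')|^p\,
d\mu(x,x')\,d\mu(y,y')\Bigr)^{1/p},
\]
where $\mu$ ranges over couplings of $\pi$ and $\pi'$. We call the quantity
being minimized the \emph{cost} of $\mu$. With $W_\rho=\min\{W,1/\rho\}$, the
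\emph{oracle error} and the \emph{tail error} are
\[
\eps^{(p)}_{\ge\kappa}(W)=\inf\Bigl\{\delta_p\bigl((u,B),W\bigr):
\min_a u_a\ge\kappa\Bigr\}
\qquad\text{and}\qquad
\tail^{(p)}_\rho(W)=\|W-W_\rho\|_p.
\]

\subsection{The estimation problem}

Throughout the paper, $1/n\le\kappa\le1$. Call a partition of $[n]$
\emph{admissible} if each class has at least $\lfloor\kappa n\rfloor$
elements. Call a matrix admissible if it is constant on the blocks of an
admissible partition. The \emph{least squares algorithm} finds an admissible
matrix closest in Euclidean norm to the adjacency matrix of $G$, breaking
ties by any rule. It returns the block model $\widehat W$ given by the
relative class sizes and the values on the blocks.

Theorem~3.1 of \cite{BCCG} makes three assertions about a normalized $L^2$
graphon $W$. First, if $\kappa^{-2}(1+\log(1/\kappa))=O(\rho n)$, then
\begin{equation}\label{eq:original}
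\delta_2\Bigl(\frac1\rho\widehat W,W\Bigr)
=O_p\biggl(\eps^{(2)}_{\ge\kappa}(W)
+\sqrt[4]{\frac{1+\log(1/\kappa)}{\kappa^2\rho n}}
+\sqrt[4]{\frac{\log n}{\kappa n}}+\tail^{(2)}_\rho(W)\biggr),
\end{equation}
where $O_p$ denotes a bound in probability whose constant may depend on
$\|W\|_2$. The other two assume that $\rho\to0$ and $\rho n\to\infty$. If
$\kappa$ is fixed, the left side of \eqref{eq:original} converges a.s.\ to
$\eps^{(2)}_{\ge\kappa}(W)$. If $\kappa\to0$ and
$\kappa^{-2}\log(1/\kappa)=o(\rho n)$, it converges a.s.\ to zero.

\subsection{Summary of results}

Theorem~\ref{thm:L2} contains all three assertions, in a slightly stronger
form. The oracle inequality holds in expectation, with explicit constants and
no logarithms. In the third assertion, the growth condition is weakened to
$\kappa^2\rho n\to\infty$.

The proof has two parts. The first concerns the noise in the edges. An
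average over random signs shows that, for every admissible partition, the
block averages of the noise have $L^2$ norm at most $2/\kappa$ times the
$\infty\to1$ norm of the noise. So one random variable, depending on neither
$\kappa$ nor the partition, controls the algorithm. The rest of this part is
the Pythagorean theorem.

The second part concerns the sampled points. To compare the sample with a
block model, we give each vertex a hidden class label, and then change a few
labels to correct the class sizes. One inequality bounds the effect of this
change, and we estimate its right side from the variance of a binomial
distribution.

Beyond textbook facts, we quote only the strong law of large numbers for
$U$-statistics. The same lemmas give the theorem of \cite{BCCG} on the least
cut norm estimator (Theorem~\ref{thm:cut}). We do not treat their third
estimator, degree sorting.

\subsection{Comparison with related results}

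The only earlier proof we know for unbounded graphons is that of
\cite{BCCG}. From it we keep the plan of passing through the matrix of edge
probabilities and coupling $W$ to a good block model. The following
ingredients of that proof are no longer needed:
\begin{itemize}
\item the union bound over all partitions and all sign patterns on their
blocks (Lemma~B.2 there);
\item the representation of graphons over $[0,1]$ and the existence of
optimal couplings and optimal block models (Theorem~2.9 and Lemmas~A.1
and~2.18);
\item the separate arguments for rounding block models, for convergence of
weighted random graphs, and for aligning a sample with a partition into
intervals (Lemmas~2.19--2.21 and Appendix~C).
\end{itemize}
For bounded graphons, least squares is analyzed in \cite{CW,GLZ,BCS,KTV}, and
the rates in \cite{GLZ,KTV} are sharper than those proved here.

The tools we use have precedents. Averaging over signs is the classical
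device behind the inequalities of Khintchine and Littlewood, which Janson
\cite{J} used to compare the $L^1$ and cut norms of step functions.
Gu\'edon and Vershynin \cite{GV} control semidefinite programs on sparse
graphs by the $\infty\to1$ norm of the noise, through Grothendieck's
inequality, and our first step is in the same spirit. The Pythagorean
argument is familiar from the weak regularity lemma \cite{FK}.
Lemma~\ref{lem:noise} is standard; versions appear in \cite{BCCG,GV,KV}.
Lemma~\ref{lem:relabel} is a variant of \cite[Lemma~C.2]{BCCG}. Sampling
bounds without a logarithm were obtained for bounded block models in
\cite{BCS,KTV}, and for the cut distance in \cite{KV}. Our contribution is
the use of random signs in Theorem~\ref{thm:matrix}, together with the
reduction of all the sampling estimates to Lemma~\ref{lem:relabel}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and proves the sampling bound.
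Section~\ref{sec:L2} proves the main theorem, and Section~\ref{sec:cut}
treats the cut norm. Appendix~\ref{app} contains the proof of the
concentration bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For an $n\times n$ matrix $M$, let
\[
\|M\|_p^p=\frac1{n^2}\sum_{i,j}|M_{ij}|^p
\qquad\text{and}\qquad
\|M\|_\io=\max_{f,g\in\{\pm1\}^n}\frac{|f^TMg|}{n^2}.
\]
For a partition $\cP$ of $[n]$, let $M_\cP$ be the matrix obtained by
averaging $M$ over each block. The map $M\mapsto M_\cP$ is the orthogonal
projection onto the matrices that are constant on these blocks.

We regard symmetric nonnegative matrices as graphons over $[n]$ with the
uniform measure, so that $\delta_p(M,M')\le\|M-M'\|_p$. A labeling
$z\colon[n]\to[k]$ has \emph{frequencies} $q_a=|z^{-1}(a)|/n$, and it turns a
$k\times k$ matrix $B$ into the matrix $B^z=(B_{z_iz_j})$. Coupling $i$ with
$z_i$ shows that $\delta_p(B^z,(q,B))=0$.

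Let $A$ be the adjacency matrix of $G$ \emph{divided by $\rho$}, and let $H$
be its conditional expectation given the points $x_i$. Thus
$H_{ij}=W_\rho(x_i,x_j)$ for $i\ne j$, and $H_{ii}=0$. The empirical
counterpart of the oracle error is
\[
\hat\eps^{(p)}_{\ge\kappa}(H)=\min\bigl\{\|H-M\|_p : M\text{ admissible}\bigr\}.
\]

\subsection{Two standard probabilistic facts}

The strong law for $U$-statistics \cite{H,B} states that if $y_1,y_2,\dots$
are i.i.d.\ and $h$ is symmetric with $\E|h(y_1,y_2)|<\infty$, then
$n^{-2}\sum_{i\ne j\le n}h(y_i,y_j)\to\E h(y_1,y_2)$ a.s. We also need the
following bound, proved in Appendix~\ref{app}.

\begin{lem}\label{lem:noise}
If $W$ is normalized, then $\E\|A-H\|_\io\le4/\sqrt{\rho n}$. If moreover
$\rho n\to\infty$, then a.s.\ $\|A-H\|_\io\le5/\sqrt{\rho n}$ for all large
$n$.
\end{lem}

\subsection{Distances between block models}

Minkowski's inequality gives $|\|U\|_p-\|W\|_p|\le\delta_p(U,W)$. It also
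gives the triangle inequality
$\delta_p(U,W)\le\delta_p(U,V)+\delta_p(V,W)$ when $V$ is a graphon over a
finite set, which is the only case we use. Indeed, two couplings can be glued
by drawing the point of the finite set first, and then drawing the other two
points from their conditional laws.

For an $L^p$ graphon $W$, the zero block model shows that
$\eps^{(p)}_{\ge\kappa}(W)\le\|W\|_p$. Moreover,
\begin{equation}\label{eq:dense}
\eps^{(p)}_{\ge\kappa}(W)\to0\qquad\text{as }\kappa\to0.
\end{equation}
To see this, recall that the functions constant on the blocks of a finite
measurable partition of $\Omega$ are dense in $L^p(\Omega\times\Omega)$.
Symmetrizing such a function and taking its positive part does not increase
its distance from $W$. Discarding null classes then leaves a block model with
positive weights.

The next lemma bounds the effect of changing the class sizes.

\begin{lem}\label{lem:relabel}
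Let $B$ be a symmetric nonnegative $k\times k$ matrix, let $q$ and $w$ be
probability vectors on $[k]$, and set
\[
\Delta(q,w)=\Bigl(\sum_{a,b}|q_a-w_a|\,(q_b+w_b)\,B_{ab}^p\Bigr)^{1/p}.
\]
Then $\delta_p((q,B),(w,B))\le\Delta(q,w)$. If $z\colon[n]\to[k]$ has
frequencies $q$ and each $nw_a$ is an integer, then some $z'\colon[n]\to[k]$
with frequencies $w$ satisfies $\|B^z-B^{z'}\|_p\le\Delta(q,w)$.
\end{lem}

\begin{proof}
Start from a partition $(Z_a)$ with measures $q_a$: any such partition of
$[0,1]$ for the first claim, and the partition of $[n]$ given by $z$ for the
second. Move the surplus of the classes with $q_a>w_a$ to the classes with
$q_a<w_a$. This gives a partition $(Z'_a)$ with measures $w_a$, such that for
each $a$ one of $Z_a$ and $Z'_a$ contains the other. Put
$s_a=\max\{q_a,w_a\}$ and $t_a=\min\{q_a,w_a\}$. The symmetric difference of
$Z_a\times Z_b$ and $Z'_a\times Z'_b$ has measure at most
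\[
s_as_b-t_at_b=\tfrac12(s_a-t_a)(s_b+t_b)+\tfrac12(s_a+t_a)(s_b-t_b).
\]
Consider the two step functions that take the values $B_{ab}$ on these
blocks. Since $|\beta-\beta'|^p\le\beta^p+(\beta')^p$ for $\beta,\beta'\ge0$,
the $p$th power of their $L^p$ distance is at most
$\sum_{a,b}(s_as_b-t_at_b)B_{ab}^p$. By the symmetry of $B$, this sum is
$\Delta(q,w)^p$.
\end{proof}

\subsection{Sampling from a graphon}

We now compare $H$ with $W$.

\begin{prop}\label{prop:sample}
Let $1\le p<\infty$, and let $W$ be an $L^p$ graphon.

\textup{(i)} With $r=\tail^{(p)}_\rho(W)+12\|W\|_p(\kappa n)^{-1/(2p)}$,
\[
\E\,\hat\eps^{(p)}_{\ge\kappa}(H)\le\eps^{(p)}_{\ge\kappa}(W)+r
\qquad\text{and}\qquad
\E\,\delta_p(H,W)\le2\eps^{(p)}_{\ge\kappa}(W)+r.
\]

\textup{(ii)} Let $\rho\to0$ as $n\to\infty$. Then a.s.\ $\delta_p(H,W)\to0$.
If $\kappa$ is fixed, then a.s.\
$\limsup\hat\eps^{(p)}_{\ge\kappa}(H)\le\eps^{(p)}_{\ge\kappa}(W)$, and if
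$\kappa\to0$, then a.s.\ $\hat\eps^{(p)}_{\ge\kappa}(H)\to0$.
\end{prop}

\begin{proof}
Take a block model $U=(u,B)$ with all $u_a\ge\kappa$, and a coupling $\mu$ of
$\pi$ and $u$. Let $d$ be its cost, which we can make arbitrarily close to
$\eps^{(p)}_{\ge\kappa}(W)$. The claims involve only the law of $(x_i)$, so
we may assume that the $x_i$ are the first coordinates of i.i.d.\ pairs
$(x_i,z_i)$ with law $\mu$.

Let $q$ be the frequencies of $z_1,\dots,z_n$. Round each $nu_a$ up or down
to an integer $nv_a$ so that $\sum_av_a=1$. Then
$nv_a\ge\lfloor\kappa n\rfloor$, so $B^{z'}$ is admissible whenever $z'$ has
frequencies $v$. Lemma~\ref{lem:relabel} and the triangle inequality give
\begin{equation}\label{eq:two}
\hat\eps^{(p)}_{\ge\kappa}(H)\le\|H-B^z\|_p+\Delta(q,v),
\qquad
\delta_p(H,W)\le\|H-B^z\|_p+\Delta(q,u)+d.
\end{equation}

(i) An off-diagonal entry of $H-B^z$ has $p$th absolute moment at most
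$(d+\tail^{(p)}_\rho(W))^p$. A diagonal entry has $p$th absolute moment
$\sum_au_aB_{aa}^p\le\|U\|_p^p/\kappa$. Hence
\[
\E\|H-B^z\|_p\le d+\tail^{(p)}_\rho(W)+\|U\|_p(\kappa n)^{-1/p}.
\]
Next let $w$ be $u$ or $v$. The frequency $q_a$ has mean $u_a$ and variance
at most $u_a/n$, and $|w_a-u_a|\le1/n\le\kappa\le u_a$. Therefore
\[
\E(q_a-w_a)^2\le\frac{u_a}n+\frac1{n^2}\le\frac{2u_a^2}{\kappa n}
\qquad\text{and}\qquad
\E(q_b+w_b)^2\le\frac{u_b}n+9u_b^2\le10u_b^2.
\]
By the Cauchy--Schwarz inequality,
$\E\,\Delta(q,w)^p\le5\|U\|_p^p/\sqrt{\kappa n}$. So in each bound of
\eqref{eq:two}, the two random terms have total expectation at most
\[
d+\tail^{(p)}_\rho(W)+6\|U\|_p(\kappa n)^{-1/(2p)}.
\]
Now use $\|U\|_p\le\|W\|_p+d$, and let $d$ tend to
$\eps^{(p)}_{\ge\kappa}(W)\le\|W\|_p$.

(ii) Keep $\kappa$, $U$, and $\mu$ fixed as $n\to\infty$. Then $v\to u$ and
a.s.\ $q\to u$, so both $\Delta$ terms in \eqref{eq:two} tend to zero. Once
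$1/\rho$ exceeds every entry of $B$, we have
$|W_\rho(x,y)-B_{ab}|\le|W(x,y)-B_{ab}|$, and thus
\[
\|H-B^z\|_p^p\le\frac1{n^2}\sum_{i\ne j}|W(x_i,x_j)-B_{z_iz_j}|^p
+\frac1n\max_aB_{aa}^p.
\]
The right side tends to $d^p$ a.s., by the strong law for $U$-statistics.
Letting $d$ tend to $\eps^{(p)}_{\ge\kappa}(W)$ along a sequence, we find
that a.s.
\[
\limsup\hat\eps^{(p)}_{\ge\kappa}(H)\le\eps^{(p)}_{\ge\kappa}(W)
\qquad\text{and}\qquad
\limsup\delta_p(H,W)\le2\eps^{(p)}_{\ge\kappa}(W).
\]
The remaining claims follow by taking $\kappa=1,\frac12,\frac13,\dots$ and
using \eqref{eq:dense}, since decreasing $\kappa$ can only decrease
$\hat\eps^{(p)}_{\ge\kappa}(H)$.
\end{proof}

\section{Least squares estimation}\label{sec:L2}

We are ready for the main theorem.

\begin{thm}\label{thm:L2}
Let $W$ be a normalized $L^2$ graphon over any probability space, let
$\widehat W$ be the output of the least squares algorithm on $G$, and set
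$\gamma=(\kappa^2\rho n)^{-1/2}$.

\textup{(i)} For all $n\ge2$, $\rho>0$, and $\kappa\in[1/n,1]$,
\[
\E\,\delta_2\Bigl(\frac1\rho\widehat W,W\Bigr)
\le3\eps^{(2)}_{\ge\kappa}(W)+2\,\tail^{(2)}_\rho(W)+8\gamma
+6\|W\|_2\Bigl(\sqrt\gamma+\frac4{\sqrt[4]{\kappa n}}\Bigr).
\]

\textup{(ii)} If $\kappa$ is fixed, $\rho\to0$, and $\rho n\to\infty$, then
a.s.\ $\delta_2(\frac1\rho\widehat W,W)\to\eps^{(2)}_{\ge\kappa}(W)$.

\textup{(iii)} If $\kappa\to0$, $\rho\to0$, and $\kappa^2\rho n\to\infty$,
then a.s.\ $\delta_2(\frac1\rho\widehat W,W)\to0$.
\end{thm}

The hypothesis of \eqref{eq:original} implies that $\gamma=O(1)$, and hence
that $\gamma=O(\sqrt\gamma)$. So \eqref{eq:original} follows from (i) by
Markov's inequality.

For a given partition, the best fit to $A$ is $A_\cP$. Thus
$\frac1\rho\widehat W$ is the block model of the matrix $A_\hP$, where $\hP$
minimizes $\|A-A_\cP\|_2$ over admissible partitions. The following
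deterministic statement says that this minimization is stable under
perturbations of small $\infty\to1$ norm.

\begin{thm}\label{thm:matrix}
Let $A$ and $H$ be any $n\times n$ matrices, let $\hP$ minimize
$\|A-A_\cP\|_2$ over admissible partitions, and set
$\eta=\frac2\kappa\|A-H\|_\io$. Then
\[
\|A_\hP-H\|_2\le\hat\eps^{(2)}_{\ge\kappa}(H)+\eta+2\sqrt{\eta\|H\|_2}.
\]
\end{thm}

\begin{proof}
Let $\cP=(V_a)$ be admissible. Its classes have relative sizes
$q_a\ge\lfloor\kappa n\rfloor/n\ge\kappa/2$. Let $d_{ab}$ be $n^{-2}$ times
the sum of the entries of $A-H$ over $V_a\times V_b$, and let
$\sigma_a,\tau_b$ be independent uniform signs. The products $\sigma_a\tau_b$
are orthonormal, so
\begin{equation}\label{eq:signs}
\|A_\cP-H_\cP\|_2^2=\sum_{a,b}\frac{d_{ab}^2}{q_aq_b}
\le\frac4{\kappa^2}\,\E\Bigl(\sum_{a,b}\sigma_a\tau_bd_{ab}\Bigr)^2\le\eta^2.
\end{equation}
The last step holds because the inner sum is $n^{-2}f^T(A-H)g$, where
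$f_i=\sigma_a$ and $g_i=\tau_a$ for $i\in V_a$.

Now choose $\cP$ with $\|H-H_\cP\|_2=\hat\eps^{(2)}_{\ge\kappa}(H)$. By the
Pythagorean theorem, $\hP$ maximizes the norm of the projection of $A$. Hence
\eqref{eq:signs} gives
\[
\|H_\cP\|_2\le\|A_\cP\|_2+\eta\le\|A_\hP\|_2+\eta\le\|H_\hP\|_2+2\eta.
\]
Both projections of $H$ have norm at most $\|H\|_2$, so
\[
\|H-H_\hP\|_2^2=\|H-H_\cP\|_2^2+\|H_\cP\|_2^2-\|H_\hP\|_2^2
\le\hat\eps^{(2)}_{\ge\kappa}(H)^2+4\eta\|H\|_2.
\]
Take square roots and add $\|A_\hP-H_\hP\|_2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
By Theorem~\ref{thm:matrix} and the triangle inequality,
\begin{equation}\label{eq:master}
\delta_2\Bigl(\frac1\rho\widehat W,W\Bigr)
\le\hat\eps^{(2)}_{\ge\kappa}(H)+\delta_2(H,W)+\eta+2\sqrt{\eta\|H\|_2}.
\end{equation}

For (i), take expectations. Proposition~\ref{prop:sample}(i) bounds the first
two terms, and $\E\eta\le8\gamma$ by Lemma~\ref{lem:noise}. Since
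$\E\|H\|_2\le\|W\|_2$ and $\|W\|_2\ge1$, the Cauchy--Schwarz inequality
bounds the expectation of the last term by
$2\sqrt{8\gamma\|W\|_2}\le6\|W\|_2\sqrt\gamma$.

In (ii) and (iii) we have $\gamma\to0$, so a.s.\ $\eta\to0$ by
Lemma~\ref{lem:noise}. By Proposition~\ref{prop:sample}(ii), a.s.\
$\delta_2(H,W)\to0$, and in particular $\|H\|_2$ stays bounded. Thus the last
three terms of \eqref{eq:master} tend to zero. Applying the same proposition
to the first term proves (iii) and the upper bound in (ii).

The lower bound in (ii) holds for every outcome. Suppose that
$\delta_2(\frac1\rho\widehat W,W)\to L<\infty$ along a subsequence. Along it,
the block models $\frac1\rho\widehat W$ have bounded $L^2$ norm and weights
at least $\kappa/2$. So they have boundedly many classes and bounded values.
Pass to a further subsequence on which the number of classes is constant and
the weights and values converge, say to those of $U$. The weights of $U$ are
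at least $\lim\lfloor\kappa n\rfloor/n=\kappa$. Changing first the values and
then, by Lemma~\ref{lem:relabel}, the weights, we see that
$\delta_2(\frac1\rho\widehat W,U)\to0$. Therefore
$\eps^{(2)}_{\ge\kappa}(W)\le\delta_2(U,W)\le L$.
\end{proof}

\section{Cut norm estimation}\label{sec:cut}

Theorem~4.1 of \cite{BCCG}, which assumes only that $W$ is integrable, needs
no further probabilistic estimates. The \emph{cut norm} of a matrix is
\[
\|M\|_\square=\max_{f,g\in[0,1]^n}\frac{|f^TMg|}{n^2}.
\]
By bilinearity the maximum is attained at indicator vectors, and
$\|M\|_\square\le\|M\|_\io\le\|M\|_1$. The distance $\delta_\square$ is
defined like $\delta_p$, with the cost of a coupling $\mu$ replaced by
$\sup_{S,T}|\int_{S\times T}(W-W')\,d\mu\,d\mu|$, where $S$ and $T$ are
measurable subsets of $\Omega\times\Omega'$. The \emph{least cut norm
algorithm} chooses an admissible $\hP$ minimizing $\|A-A_\cP\|_\square$, and
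returns the block model $\widehat W$ of the matrix $\rho A_\hP$.

\begin{thm}\label{thm:cut}
Let $W$ be a normalized graphon, and let $\widehat W$ be the output of the
least cut norm algorithm on $G$. Then
\[
\E\,\delta_\square\Bigl(\frac1\rho\widehat W,W\Bigr)
\le4\eps^{(1)}_{\ge\kappa}(W)+3\,\tail^{(1)}_\rho(W)
+\frac{12}{\sqrt{\rho n}}+\frac{36}{\sqrt{\kappa n}}.
\]
If $\rho\to0$ and $\rho n\to\infty$, then a.s.\
$\limsup\delta_\square(\frac1\rho\widehat W,W)$ is at most
$2\eps^{(1)}_{\ge\kappa}(W)$ for fixed $\kappa$, and is zero if $\kappa\to0$.
\end{thm}

\begin{proof}
The first step is the one used in \cite{BCCG}. Block averaging does not
increase the cut norm, because it can be transferred to $f$ and $g$. So if
$M=M_\cP$ attains $\hat\eps^{(1)}_{\ge\kappa}(H)$, with $\cP$ admissible, then
\[
\|A-A_\hP\|_\square\le\|A-A_\cP\|_\square
\le\|A-M\|_\square+\|(M-A)_\cP\|_\square
\le2\|A-H\|_\square+2\hat\eps^{(1)}_{\ge\kappa}(H).
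\]
A coupling of $[n]$ with $\Omega$ induces a coupling of the classes of $\hP$
with $\Omega$. Under it, write $\frac1\rho\widehat W-W=(A_\hP-H)+(H-W)$. The
integral of the first summand over $S\times T$ is $n^{-2}f^T(A_\hP-H)g$,
where $f_i$ and $g_i$ are the conditional probabilities of $S$ and $T$ given
$i$. The integral of the second is bounded by the $L^1$ cost of the coupling.
Hence
\[
\delta_\square\Bigl(\frac1\rho\widehat W,W\Bigr)
\le\|A_\hP-H\|_\square+\delta_1(H,W)
\le2\hat\eps^{(1)}_{\ge\kappa}(H)+3\|A-H\|_\io+\delta_1(H,W).
\]
Now apply Lemma~\ref{lem:noise} and Proposition~\ref{prop:sample} with $p=1$.
\end{proof}

\appendix

\section{The concentration bound}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
If $\rho n<1$, then $\E\|A-H\|_\io\le\E\|A\|_1+\E\|H\|_1\le2$, which
suffices. So assume that $t=(\rho n)^{-1/2}\le1$, and condition on the points
$x_i$. For $i<j$, the variables $\xi_{ij}=\rho(A_{ij}-H_{ij})$ are
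independent, centered, and bounded by $1$ in absolute value, with variance at
most $\rho H_{ij}$. Fix $f,g\in\{\pm1\}^n$, and put
$c_{ij}=(f_ig_j+f_jg_i)/2$. Since $e^s\le1+s+s^2$ for $|s|\le1$,
\[
\E\exp\Bigl(\frac{t\rho}2f^T(A-H)g\Bigr)
=\prod_{i<j}\E e^{tc_{ij}\xi_{ij}}
\le\prod_{i<j}e^{t^2\rho H_{ij}}=e^{n\|H\|_1/2}.
\]
Sum over the $4^n$ pairs $(f,g)$, noting that $f\mapsto-f$ accounts for the
absolute value in the norm, and remove the conditioning. This shows that
\[
Y=\sqrt{\rho n}\,\|A-H\|_\io-\|H\|_1-3
\qquad\text{satisfies}\qquad
\E e^{nY/2}\le(4e^{-3/2})^n\le0.9^n.
\]
By Jensen's inequality $\E Y\le0$, and the first claim follows because
$\E\|H\|_1\le1$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\
$Y\le0$ for all large $n$. This gives the second claim, because
$\|H\|_1\le n^{-2}\sum_{i\ne j}W(x_i,x_j)\to1$ a.s.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} R.~H.~Berk, \emph{Limiting behavior of posterior distributions
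when the model is incorrect}, Ann. Math. Statist. \textbf{37} (1966), 51--58.

\bibitem{BCCG} C.~Borgs, J.~T.~Chayes, H.~Cohn, and S.~Ganguly,
\emph{Consistent nonparametric estimation for heavy-tailed sparse graphs},
Ann. Statist. \textbf{49} (2021), 1904--1930. Statement numbers refer to the
preprint, arXiv:1508.06675.

\bibitem{BCCZ} C.~Borgs, J.~T.~Chayes, H.~Cohn, and Y.~Zhao, \emph{An $L^p$
theory of sparse graph convergence I: limits, sparse random graph models, and
power law distributions}, Trans. Amer. Math. Soc. \textbf{372} (2019),
3019--3062.

\bibitem{BCS} C.~Borgs, J.~T.~Chayes, and A.~Smith, \emph{Private graphon
estimation for sparse graphs}, 2015, arXiv:1506.06162.

\bibitem{CW} D.~Choi and P.~J.~Wolfe, \emph{Co-clustering separately
exchangeable network data}, Ann. Statist. \textbf{42} (2014), 29--63.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices
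and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GLZ} C.~Gao, Y.~Lu, and H.~H.~Zhou, \emph{Rate-optimal graphon
estimation}, Ann. Statist. \textbf{43} (2015), 2624--2652.

\bibitem{GV} O.~Gu\'edon and R.~Vershynin, \emph{Community detection in
sparse networks via Grothendieck's inequality}, Probab. Theory Related Fields
\textbf{165} (2016), 1025--1049.

\bibitem{H} W.~Hoeffding, \emph{The strong law of large numbers for
$U$-statistics}, Institute of Statistics Mimeo Series 302, University of
North Carolina, 1961.

\bibitem{J} S.~Janson, \emph{Graphons, cut norm and distance, couplings and
rearrangements}, NYJM Monographs \textbf{4}, 2013.

\bibitem{KTV} O.~Klopp, A.~B.~Tsybakov, and N.~Verzelen, \emph{Oracle
inequalities for network models and sparse graphon estimation}, Ann. Statist.
\textbf{45} (2017), 316--354.

\bibitem{KV} O.~Klopp and N.~Verzelen, \emph{Optimal graphon estimation in
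cut distance}, Probab. Theory Related Fields \textbf{174} (2019), 1033--1090.

\end{thebibliography}

\end{document}
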